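\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
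\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Graph manifolds in convex real projective geometry]{Graph manifolds and right-angled Artin groups in convex real projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed graph manifold admits a Riemannian metric of non-positive curvature if and only if a finite index subgroup of its fundamental group acts naive convex co-compactly on a properly convex domain in real projective space. We also prove that every right-angled Artin group which does not contain $F_2\times F_2$ admits such an action, and that this condition is necessary in dimension two. By contrast, no graph manifold group is convex co-compact, and a convex co-compact right-angled Artin group is a free product of Abelian groups.
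\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Pb(\Rb^d)$ be a properly convex domain and let $\Aut(\Omega)$ be its stabilizer in $\PGL_d(\Rb)$. Danciger--Gu\'eritaud--Kassel~\cite{DGK} studied two ways of extending convex co-compactness from real hyperbolic space to $\Omega$. A discrete group $\Gamma\leq\Aut(\Omega)$ is \emph{naive convex co-compact} if it acts co-compactly on some non-empty closed convex set $\Cc\subset\Omega$. It is \emph{convex co-compact} if $\Cc$ can be taken to be the convex hull of the accumulation points of all the $\Gamma$-orbits in $\Omega$. We apply the same terms to any abstract group isomorphic to such a $\Gamma$.

The Hilbert metric on $\Omega$ is rarely ${\rm CAT}(0)$, but naive convex co-compact groups share much of the structure of ${\rm CAT}(0)$ groups. Islam--Zimmer proved a flat torus theorem for them~\cite{IZflat}. They also characterized the relatively hyperbolic ones and showed that peripheral subgroups are again naive convex co-compact~\cite{IZrel}. This directs attention to the groups which are not relatively hyperbolic, and to a basic question: which of the standard non-positively curved groups of this kind are naive convex co-compact?

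Graph manifolds are a natural test. In this paper a \emph{graph manifold} is a closed, orientable, irreducible, non-geometric 3-manifold whose JSJ pieces are all Seifert fibered. Their fundamental groups are not hyperbolic relative to proper subgroups~\cite{BDM}. Some of them admit metrics of non-positive curvature and some do not, depending on the gluing maps~\cite{Leeb,BK,KL96}. Extending Benoist's work on convex projective 3-manifolds~\cite{Benoist}, Islam--Zimmer~\cite{IZ3} proved that a graph manifold group is never convex co-compact, in any dimension. Our main result is that the naive notion behaves differently and detects non-positive curvature exactly.

\begin{theorem}\label{thm:main}
Suppose that $M$ is a graph manifold. Then the following are equivalent:
\begin{enumerate}
\item $M$ admits a Riemannian metric of non-positive sectional curvature.
\item Some finite index subgroup of $\pi_1(M)$ is naive convex co-compact.
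\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is a projective counterpart of Liu's theorem~\cite{Liu} that a graph manifold is non-positively curved if and only if its fundamental group is virtually special. The cubulations in that theorem cannot in general be made co-compact, even virtually~\cite{HP}, while the actions constructed here always are. The main content of Theorem~\ref{thm:main} is the implication (1) $\Rightarrow$ (2). The converse is a short determinant argument, of the kind used by Douba~\cite{Douba} to find virtually unipotent elements in graph manifold groups.

Naive convex co-compact groups which are not convex co-compact were previously obtained from reducible actions~\cite{IZflat,IZ3} and from free products~\cite{DGKcomb}. Gluing along projective triangles appears in~\cite{Benoist,BDL}. There the pieces are hyperbolic and the triangles are isolated. In our examples every triangle shares a vertex with infinitely many others.

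\subsection{Right-angled Artin groups}

Given a finite simple graph $L$, let $A_L$ be the group generated by the vertices of $L$, subject to the relations that adjacent vertices commute. It contains a product $F_2\times F_2$ of non-Abelian free groups if and only if $L$ has an induced cycle of length four~\cite{Kambites}.

\begin{theorem}[see Section~\ref{sec:raag}]\label{thm:raag}
Suppose that $L$ has $n\geq 1$ vertices and no induced cycle of length four. Then $A_L$ is isomorphic to a naive convex co-compact subgroup of $\PGL_d(\Rb)$ for some $d\leq 2n+1$.
\end{theorem}

Here no finite index subgroup is needed, and the representation is explicit. The theorem applies, for instance, to the Croke--Kleiner group and to the groups defined by cycles of length at least five. Again the naive notion is essential. In a convex co-compact group the centralizer of an element of infinite order is virtually the fundamental group of a closed aspherical manifold~\cite{IZ3}. Applied to the generators of $A_L$, this forces $L$ to be a disjoint union of complete graphs.

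Some hypothesis on $L$ is needed in Theorem~\ref{thm:raag}.

\begin{proposition}[see Section~\ref{sec:obstructions}]\label{prop:F2F2}
If a naive convex co-compact group contains $F_2\times F_2$, then it contains $\Zb^3$.
\end{proposition}

When $L$ has no triangles, $A_L$ has cohomological dimension at most two and so does not contain $\Zb^3$. Thus we obtain a classification in dimension two.

\begin{corollary}
Suppose that $L$ has no triangles. Then the following are equivalent:
\begin{enumerate}
\item $L$ has no cycle of length four.
\item $A_L$ is naive convex co-compact.
\item Some finite index subgroup of $A_L$ is naive convex co-compact.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not treat 3-manifolds with a hyperbolic JSJ piece, and we do not decide which graphs with both triangles and induced four-cycles define naive convex co-compact groups.
\end{remark}

\subsection{Outline of the paper and proofs}

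Section~\ref{sec:prelim} contains background and a criterion for naive convex co-compactness. Informally, one needs an invariant cone in which the sum of any two vectors of an orbit is comparable to a third. Section~\ref{sec:obstructions} proves the two obstructions.

Sections~\ref{sec:weights} through~\ref{sec:proof} prove that (1) implies (2) in Theorem~\ref{thm:main}. By the flat torus theorem, the weights of each torus subgroup must span a triangle. The fiber of a Seifert piece is central in that piece, so each of its eigenspaces imposes a linear condition on the weights of the surrounding tori. The proof has four steps.
\begin{enumerate}
\item In Section~\ref{sec:weights} we solve these linear conditions in a finite cover. This is the only place where non-positive curvature is used.
\item In Section~\ref{sec:rep} we realize a very small multiple of the solution by a representation. On one eigenspace of each fiber it is close to the sum of a trivial representation and the holonomy of a hyperbolic surface with very short boundary.
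\item In Section~\ref{sec:estimates} we show that the long collars of these surfaces give enough contraction to pass a cone from one torus to the next.
\item In Section~\ref{sec:proof} we verify the criterion.
\end{enumerate}
Section~\ref{sec:raag} proves Theorem~\ref{thm:raag} and depends only on the criterion.

\section{Preliminaries}\label{sec:prelim}

\subsection{A criterion for naive convex co-compactness}

Suppose that $\Gamma$ acts linearly on a finite dimensional real vector space $V$, and that $\Fc$ is a non-empty set of non-zero linear functionals which is $\Gamma$-invariant up to positive scalars. Let
$$
\Kc:=\{\zeta\in V: f(\zeta)\geq 0\text{ for all }f\in\Fc\}.
$$
For $\zeta,\zeta'\in\Kc$ and $C\geq 1$, we write $\zeta\asymp_C\zeta'$ if $C^{-1}f(\zeta)\leq f(\zeta')\leq Cf(\zeta)$ for all $f\in\Fc$. Any two interior points of $\Kc$ are related in this way for some $C$, and $C$ can be chosen uniformly on compact sets.

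\begin{proposition}\label{prop:criterion}
Suppose that $\Gamma$ is torsion-free and $\pi$ is an interior point of $\Kc$ with the following properties:
\begin{enumerate}
\item There exists $C\geq 1$ such that: if $g_1,g_2\in\Gamma$ and $s_1,s_2>0$, then
$$
s_1g_1\pi+s_2g_2\pi\asymp_C sg\pi
$$
for some $g\in\Gamma$ and $s>0$.
\item For every $C'\geq 1$, only finitely many $g\in\Gamma$ satisfy $\pi\asymp_{C'}sg\pi$ for some $s>0$.
\end{enumerate}
Then $\Gamma$ is isomorphic to a naive convex co-compact subgroup of $\PGL_d(\Rb)$ for some $d\leq\dim V$.
\end{proposition}

\begin{proof}
After dividing $V$ by the common kernel of $\Fc$, we may assume that $\Kc$ contains no line. The projectivization $\Omega$ of its interior is then a properly convex domain. Two points $[\zeta],[\zeta']\in\Omega$ have Hilbert distance at most $\log C$ exactly when $\zeta\asymp_C s\zeta'$ for some $s>0$. So (2) says that $\Gamma$ acts properly on $\Omega$. As $\Gamma$ is torsion-free, it embeds as a discrete subgroup of $\Aut(\Omega)$.

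By Carath\'eodory's theorem, each point in the convex hull of $\Gamma[\pi]$ is represented by a positive combination of at most $d=\dim V$ vectors of $\Gamma\pi$. By (1) and induction, it is within distance $d\log C$ of $\Gamma[\pi]$. The Hilbert metric is proper, so $\Gamma$ acts co-compactly on the closure of this convex hull in $\Omega$.
\end{proof}

\subsection{Abelian subgroups}

We identify $\Aut(\Omega)$ with the group of matrices of determinant $\pm1$ which preserve a fixed convex cone over $\Omega$. An Abelian group $A\leq\GL_d(\Rb)$ can be triangularized over $\mathbb{C}$. The logarithms of the moduli of the diagonal entries are homomorphisms $\lambda_1,\dots,\lambda_d:A\to\Rb$, called the \emph{weights} of $A$.

\begin{theorem}[Islam--Zimmer~\cite{IZflat}]\label{thm:flat}
Suppose that $\Gamma\leq\Aut(\Omega)$ is naive convex co-compact and $A\leq\Gamma$ is a maximal Abelian subgroup. Then there is a properly embedded simplex $S\subset\Omega$ such that $A$ fixes the vertices of $S$ and acts co-compactly on $S$. Moreover, $A$ is virtually $\Zb^{\dim S}$.
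\end{theorem}

\begin{observation}\label{obs:triangle}
Suppose that $\Gamma$ is as above and $A\cong\Zb^2$ has finite index in a maximal Abelian subgroup of $\Gamma$. Then the convex hull of the weights of $A$ is a non-degenerate triangle in $\Hom(A,\Rb)$.
\end{observation}

\begin{proof}
The simplex has three vertices, and their weights are affinely independent by co-compactness. The sum of lifts of these vertices is interior to the invariant cone. So the norm of $g\in A$ is uniformly comparable to its largest eigenvalue at a vertex. Hence every weight is bounded on $A$ by the maximum of the three vertex weights, and so lies in their convex hull.
\end{proof}

\subsection{Graph manifolds}

We say that a graph manifold is \emph{standard} if each JSJ piece has the form $M_v=S_v\times S^1$, where $S_v$ is an oriented surface of genus at least two, and no piece is glued to itself. Every graph manifold has a standard finite cover. To see this, apply~\cite[Lemma 2.1]{KL98} and then pass to a cover with bipartite dual graph.

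Suppose that $M$ is standard and let $z_v$ be the class of the oriented fiber of $M_v$. If $T$ is a boundary torus of $M_v$, let $M_{w(T)}$ be the piece on its other side and let $c_T$ be the oriented component of $\partial S_v\times\{1\}$ lying in $T$. The two fibers form a basis of $H_1(T,\Qb)$, so
$$
c_T=\alpha_Tz_v+\beta_Tz_{w(T)}\qquad\text{with }\alpha_T,\beta_T\in\Qb\text{ and }\beta_T\neq0.
$$
The dependence of $w(T),c_T,\alpha_T,\beta_T$ on the side $v$ is suppressed.

\begin{theorem}\label{thm:npc}\
\begin{enumerate}
\item \emph{(Leeb~\cite{Leeb}, Buyalo--Kobel'skii~\cite{BK}; see also~\cite{BS})} A standard graph manifold admits a metric of non-positive curvature if and only if there are real numbers $n_v>0$, one for each piece, and $g_T$, one for each JSJ torus, such that
\begin{equation}\label{eqn:bkn}
g_T^2<n_vn_{w(T)}\quad\text{for all }T\subset\partial M_v,\qquad\text{and}\qquad\sum_{T\subset\partial M_v}(\alpha_Tn_v+\beta_Tg_T)=0
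\end{equation}
for every $v$.
\item \emph{(Kapovich--Leeb~\cite{KL96})} If a finite cover of a graph manifold $M$ admits a metric of non-positive curvature, then so does $M$.
\end{enumerate}
\end{theorem}

Geometrically, $n_v=\ip{z_v,z_v}$ and $g_T=\ip{z_v,z_{w(T)}}$ describe flat metrics on the tori, and the equation says that $\sum_T\ip{z_v,c_T}=0$.

\section{Obstructions}\label{sec:obstructions}

\begin{proof}[Proof of (2) $\Rightarrow$ (1) in Theorem~\ref{thm:main}]
Finite index subgroups of naive convex co-compact groups are naive convex co-compact. So by Theorem~\ref{thm:npc} part (2) we may assume that $M$ is standard and that $\pi_1(M)\leq\Aut(\Omega)$ is naive convex co-compact.

For a JSJ torus $T$, the group $\pi_1(T)$ is maximal Abelian. If $\lambda_1,\dots,\lambda_d$ are its weights, then
$$
\ip{a,b}_T:=\sum_{i=1}^d\lambda_i(a)\lambda_i(b)
$$
is positive definite on $H_1(T,\Rb)$ by Observation~\ref{obs:triangle}.

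Fix a piece $M_v$ and write $\Rb^d=\bigoplus_rE_r$, where the eigenvalues of $z_v$ on $E_r$ have modulus $e^r$. Since $z_v$ is central in $\pi_1(M_v)$, the formula
$$
h_v(g):=\sum_r r\log\abs{\det g|_{E_r}}
$$
defines a homomorphism $\pi_1(M_v)\to\Rb$. On each boundary torus $T$ it equals $\ip{z_v,\cdot}_T$. Since $\sum_Tc_T$ is null-homologous in $M_v$, the numbers $n_v:=h_v(z_v)$ and $g_T:=\ip{z_v,z_{w(T)}}_T$ satisfy Equation~\eqref{eqn:bkn}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F2F2}]
Suppose for a contradiction that the group does not contain $\Zb^3$. Fix non-trivial commutators $g$ and $h$ in the two factors of $F_2\times F_2$. By Theorem~\ref{thm:flat} and Observation~\ref{obs:triangle}, the points $(\lambda_i(g),\lambda_i(h))$ span a non-degenerate triangle $\Pi\subset\Rb^2$. These points sum to zero, so the origin is interior to $\Pi$.

Each composition factor of the $(F_2\times F_2)$-module $\mathbb{C}^d$ is a tensor product of representations of the two factors, in which $g$ and $h$ have determinant one. So the weights of a composition factor span a product of two intervals containing $0$. Hence the projections of $\Pi$ to both coordinate axes lie in $\Pi$.

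The three vertices of $\Pi$ touch all four sides of the smallest axis-parallel rectangle containing $\Pi$. So one of them is a corner, say the upper right one. Its two projections lie in $\Pi$, so $\Pi$ has an edge in the top side and an edge in the right side. Then $\Pi$ has a unique leftmost point, and this point lies in the top side. Its projection to the horizontal axis is not in $\Pi$, which is a contradiction.
\end{proof}

\section{A finite cover and a multiset of weights}\label{sec:weights}

The coefficients $g_T$ in Equation~\eqref{eqn:bkn} vary from torus to torus. We first show that in a finite cover they can be replaced by a single constant.

\begin{proposition}\label{prop:cover}
Every non-positively curved graph manifold has a standard finite cover with the following property: there exist a rational number $\kappa\in(0,1)$ and non-zero real numbers $\xi_v$, one for each piece, such that
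\begin{equation}\label{eqn:xi}
\sum_{T\subset\partial M_v}\left(\alpha_T\xi_v-\kappa\beta_T\xi_{w(T)}\right)=0\qquad\text{for every }v.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the manifold is standard. The equations in~\eqref{eqn:bkn} are linear with rational coefficients and the inequalities are strict, so there is a rational solution. Fix a rational $\kappa\in(0,1)$ with $g_T^2<\kappa^2n_vn_{w(T)}$ for all $T$.

By the four square theorem the sphere $\{\abs{\eta}^2=4n_v\}\subset\Rb^4$ has a rational point, and hence a dense set of them. Choose a rational point $\eta_v$ on it close to $\sqrt{n_v}(1,1,1,1)$ and let
$$
(\xi_v(1),\dots,\xi_v(8)):=(\eta_v,-\eta_v).
$$
For a torus $T$ between $M_v$ and $M_w$ define
$$
P_T(i,j):=\frac18\left(1-\frac{g_T\,\xi_v(i)\,\xi_w(j)}{\kappa\, n_vn_w}\right).
$$
These numbers are rational, and they are positive if the approximations are close enough. Since $\sum_j\xi_w(j)=0$ and $\sum_j\xi_w(j)^2=8n_w$, we have
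\begin{equation}\label{eqn:P}
\sum_jP_T(i,j)=1\qquad\text{and}\qquad\sum_jP_T(i,j)\xi_w(j)=-\frac{g_T}{\kappa n_v}\xi_v(i).
\end{equation}
The same identities hold with the roles of $v$ and $w$ exchanged.

Let $N$ be a common denominator of all the $P_T(i,j)$. Since $S_v$ has positive genus, it has a connected $N$-fold cover in which every boundary curve lifts homeomorphically. Take eight copies $M_{v,1},\dots,M_{v,8}$ of the corresponding cover of $M_v$. Each copy has $N$ boundary tori over $T$. Using lifts of the original gluing map, glue $NP_T(i,j)$ of those in $M_{v,i}$ to tori in $M_{w,j}$. By the first identity in~\eqref{eqn:P} this can be done using each torus exactly once, and the result is a finite cover.

Assign the number $\xi_v(i)$ to $M_{v,i}$. By the second identity, the sum in Equation~\eqref{eqn:xi} for this piece equals
$$
N\,\frac{\xi_v(i)}{n_v}\sum_{T\subset\partial M_v}(\alpha_Tn_v+\beta_Tg_T)=0.
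$$
So any connected component of the cover has the required property.
\end{proof}

Fix a rational $\kappa\in(0,1)$. Let $\Delta\subset\Rb^2$ be the closed triangle with vertices
$$
p=(1,-\kappa),\qquad p'=(-\kappa,1),\qquad o=(-\kappa,-\kappa),
$$
and let $m=(p'+o)/2$ and $m'=(p+o)/2$. The origin is interior to $\Delta$.

\begin{proposition}\label{prop:weights}
There is a finite multiset $\Lambda$ of points in $\Delta$ such that:
\begin{enumerate}
\item $\Lambda$ is invariant under $(X,Y)\mapsto(Y,X)$,
\item $\Lambda$ contains $m$ and $m'$, and contains each vertex of $\Delta$ exactly once, and
\item for every $X\in\Rb$, the sum $D(X):=\sum_{Y:(X,Y)\in\Lambda}(Y+\kappa X)$, taken with multiplicity, is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with $\{p,p',o,m,m'\}$, for which $D$ is supported in $[-\kappa,1)$. We will repeatedly add pairs $(X,Y),(Y,X)$ of rational points of $\Delta$ which are not vertices. Let $[X]$ denote the indicator function of $X$. Adding such a pair changes $D$ by
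$$
r(X,Y):=(Y+\kappa X)[X]+(X+\kappa Y)[Y].
$$
Fix $\epsilon>0$ with $(-\epsilon,\epsilon)^2\subset\Delta$ and let $J:=(-\epsilon,\epsilon)\cap\Qb$.

Suppose that $X\in[-\kappa,1)$ is non-zero and $D(X)\neq0$. Let $Y=-\kappa X-D(X)/N$, where $N$ is a large integer. Then $(X,Y)$ is a point of $\Delta$ other than a vertex, and $\abs{Y}\leq\frac{1+\kappa}{2}\abs{X}$. Adding this pair $N$ times makes $D(X)$ zero and changes no other value except $D(Y)$. After finitely many such steps, $D$ is supported in $J$.

Let $E$ be the space of finitely supported functions $J\to\Qb$, and let $H\subset E$ be the additive monoid generated by $\{r(X,Y):X,Y\in J\}$. It remains to show that $H=E$.

For non-zero $X\in J$ we have
$$
r(X,X)=2(1+\kappa)X[X]\qquad\text{and}\qquad r(X,-X)=(1-\kappa)X\big([-X]-[X]\big).
$$
Using $r(-X,-X)$ to cancel the term $[-X]$, we see that $H$ contains rational multiples of $[X]$ of both signs. Using $r(\pm X,0)$, the same is true of $[0]$. So every element of $E$ has a positive integer multiple in $H$. In particular, $H$ is a group.

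The alternating sum $r(X,Y)-r(X,Y')-r(X',Y)+r(X',Y')$ now gives
$$
(Y-Y')\big([X]-[X']\big)+(X-X')\big([Y]-[Y']\big)\in H.
$$
Taking $X=Y$ and $X'=Y'$ shows that $2(Y-Y')([Y]-[Y'])\in H$. Given $X\neq X'$ in $J$ and an integer $k\geq1$, choose $Y,Y'\in J$ with $Y-Y'=(X-X')/2k$. Then the second term above lies in $H$, and hence so does the first. It follows that $H$ contains every rational multiple of $[X]-[X']$, and thus every element of $E$ whose values sum to zero. Finally, the values of $r(X,X)$ sum to $2(1+\kappa)X$, and these numbers generate $\Qb$. So $H=E$.
\end{proof}

We treat repeated points of $\Lambda$ as distinct elements. From now on $m$ and $m'$ denote two fixed elements of $\Lambda$ which are exchanged by the symmetry. We write each $\mu\in\Lambda$ in barycentric coordinates as
$$
\mu=xp+x'p'+x''o,
$$
call $x$ the \emph{level} of $\mu$, and let $\Lambda_x$ be the set of elements of level $x$. The level determines the first coordinate $X$ and conversely. Note that $\Lambda_1=\{p\}$ and $p',m,o\in\Lambda_0$. Fix $\delta\in(0,1]$ such that $\abs{x'-x''}\leq1-\delta$ for all elements of $\Lambda_0\setminus\{p',o\}$.

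\section{Constructing the representation}\label{sec:rep}

Until the end of Section~\ref{sec:proof}, fix a standard graph manifold $M$ and numbers $\kappa,\xi_v$ satisfying Equation~\eqref{eqn:xi}. Fix $\Lambda$ as above and let $\Gamma=\pi_1(M)$. The construction depends on a small parameter $\tau>0$. The symbol $o(1)$ denotes a quantity which tends to zero with $\tau$, uniformly in all other choices.

\subsection{Weights on the tori}

For $T\subset\partial M_v$ and $\mu=(X,Y)\in\Lambda$, define a homomorphism $\chi_\mu:\pi_1(T)\to\Rb$ by
$$
\chi_\mu(z_v)=\tau X\xi_v\qquad\text{and}\qquad\chi_\mu(z_{w(T)})=\tau Y\xi_{w(T)}.
$$
Since $\Lambda$ is symmetric, the two sides of $T$ give the same multiset of homomorphisms. By Proposition~\ref{prop:weights} part (3), the average of $Y$ over $\Lambda_x$ is $-\kappa X$. So Equation~\eqref{eqn:xi} implies that
\begin{equation}\label{eqn:det}
\sum_{T\subset\partial M_v}\ \sum_{\mu\in\Lambda_x}\chi_\mu(c_T)=0\qquad\text{for every }v\text{ and every level }x.
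\end{equation}

Let $L_T:=\frac12\abs{\chi_{p'}(c_T)-\chi_o(c_T)}=\frac{\tau}{2}(1+\kappa)\abs{\beta_T\xi_{w(T)}}$, which is positive. Then
\begin{equation}\label{eqn:theta}
\chi_\mu(c_T)=x\chi_p(c_T)+(1-x)\chi_m(c_T)+\theta_\mu L_T,\qquad\text{where }\abs{\theta_\mu}=\abs{x'-x''}\leq1-x.
\end{equation}

\subsection{Flat bundles on the base surfaces}

Fix $v$ and write $S=S_v$. Give $S$ a hyperbolic metric in which each $c_T$ is a geodesic of length $L_T$, keeping the remaining Fenchel--Nielsen coordinates independent of $\tau$. The \emph{collar} of $c_T$ is its neighborhood of width $R_T$, where $L_T\cosh R_T=1$. The collars are embedded and disjoint, and $R_T\to\infty$ as $\tau\to0$. In a collar the metric is $dr^2+\cosh^2(r)\,ds^2$, where $s$ is the arc length along $c_T$ of the closest point projection.

The complement of the collars is the \emph{thick part}. After identifying the thick parts for different values of $\tau$, their metrics converge smoothly as $\tau\to0$ to the metric of a truncated cusped surface.

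Let $W=\Rb\oplus TS$ be the flat $\Rb^{2,1}$-bundle of the hyperbolic structure, where $(1,0)$ is the position vector in the hyperboloid model. We also equip $W$ with the Euclidean direct sum metric, and lengths and inner products always refer to this metric. By a \emph{unit null vector} we mean a vector $(1,u)/\sqrt2$ with $\abs{u}=1$.

For each level $x$ define a Euclidean vector bundle $\Vc_x$ over $S$ as follows. If $x>0$, it is the orthogonal sum of trivial lines indexed by $\Lambda_x$. If $x=0$, it is the orthogonal sum of $W$ and trivial lines indexed by $\Lambda_0\setminus\{p',m,o\}$. Let $\nabla^0$ be the sum of the flat connection of $W$ and the trivial connections.

\begin{proposition}\label{prop:connection}
For small $\tau$, each $\Vc_x$ has a flat connection $\nabla=\nabla^0+\omega$ such that:
\begin{enumerate}
\item In the collar of $c_T$, the form $\omega$ acts on the line indexed by $\mu$ as the scalar $\chi_\mu(c_T)\,ds/L_T$, and on $W$ as the scalar $\chi_m(c_T)\,ds/L_T$.
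\item In the thick part, $\norm{\omega}=o(1)$.
\end{enumerate}
\end{proposition}

The proof uses the following lemma.

\begin{lemma}\label{lem:open}
Suppose that $S'$ is a compact oriented surface of genus at least two with one boundary component. Suppose that $\sigma:\pi_1(S')\to\SL_k(\Rb)$ is either trivial or the sum of a trivial representation and the holonomy in ${\rm SO}(2,1)$ of a complete hyperbolic structure on the interior of $S'$. Then the map $\sigma'\mapsto\sigma'(\partial S')$ sends every neighborhood of $\sigma$ onto a neighborhood of $\sigma(\partial S')$ in $\SL_k(\Rb)$.
\end{lemma}

\begin{proof}
In standard generators the map is $\prod_i[A_i,B_i]$. It is a submersion at every representation whose commutant consists of scalars~\cite[Section 3.7]{Goldman}. So it suffices to find such representations arbitrarily close to $\sigma$ and with the same boundary value.

If $\sigma$ is trivial, take $(A_1,B_1,A_2,B_2)=(A,B,B,A)$, where $A,B$ are generic and near the identity, and send the other generators to the identity.

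Otherwise $\sigma(A_1)$ is hyperbolic on $\Rb^{2,1}$, so its fixed space is $U=\Rb e\oplus\Rb^{k-3}$ for some $e\in\Rb^{2,1}$. Choose $g\in\SL(U)$ near the identity for which $e$ is a cyclic vector, and extend $g$ by the identity on the other two eigenlines of $\sigma(A_1)$. Replacing $\sigma(B_1)$ by $\sigma(B_1)g$ does not change the boundary value. Suppose that $\phi$ commutes with the new representation. The second handle acts absolutely irreducibly on $\Rb^{2,1}$ and trivially on $\Rb^{k-3}$. So $\phi$ preserves both summands and is a scalar $\lambda$ on the first. Then $\phi$ commutes with $\sigma(B_1)$, and hence with $g$. Since $e$ is cyclic, $\phi=\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connection}]
Fix a subsurface $S'$ of the thick part with one boundary component and planar complement. A closed 1-form on the complement can have arbitrary periods over the curves $c_T$, and the periods prescribed in (1) are proportional to $\tau$. So the forms in (1) extend over $S\setminus S'$ to a closed diagonal form $\omega$ which is scalar on $W$ and has size $O(\tau)$ in the thick part. The connection $\nabla^0+\omega$ is flat on $S\setminus S'$.

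Since $3\chi_m=\chi_{p'}+\chi_m+\chi_o$, Equation~\eqref{eqn:det} shows that its holonomy around $\partial S'$ has determinant one. As $\tau\to0$, this holonomy converges to $\sigma(\partial S')$, where $\sigma$ is the limiting holonomy of $\nabla^0$ on $S'$. By Lemma~\ref{lem:open}, it is the boundary value of a representation of $\pi_1(S')$ which converges to $\sigma$. Realize these representations by flat connections on $S'$ converging to the limit of $\nabla^0$. After a gauge transformation which is $C^1$-close to the identity and supported near $\partial S'$, they extend $\nabla^0+\omega$.
\end{proof}

\subsection{Gluing}

Extend $\Vc_x$ to a flat bundle over $M_v$ by letting $z_v$ act as the scalar $e^{\tau X\xi_v}$, where $X$ is the first coordinate at level $x$. The restriction of $\bigoplus_x\Vc_x$ to a boundary torus $T$ has a basis $(e_\mu)_{\mu\in\Lambda}$ of eigenvectors with eigenvalues $e^{\chi_\mu}$. We choose it to be orthonormal at one point of $c_T$, with the following properties there:
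\begin{itemize}
\item $e_p$ is positive in the trivial line $\Vc_1$,
\item $e_{p'}$ and $e_o$ are the two unit null vectors given by the directions of $c_T$,
\item $e_m\in TS$ is normal to $c_T$, and each other $e_\mu$ spans the line indexed by $\mu$.
\end{itemize}
Glue the bundles on the two sides of $T$ by identifying $e_{(X,Y)}$ on one side with $e_{(Y,X)}$ on the other. This gives a flat bundle over $M$. Let $V$ be the space of parallel sections of its pullback to the universal cover $\wt M$. Then $\Gamma$ acts linearly on $V$.

\section{Estimates in a block}\label{sec:estimates}

The lifts of the pieces and tori to $\wt M$ are called \emph{blocks} and \emph{planes}. They are the vertices and edges of a tree. From now on the letter $T$ denotes a plane.

Each block $B=\wt S\times\Rb$ determines a decomposition $\zeta=\sum_x\zeta_x$ of the vectors in $V$ by level, and norms $\abs{\zeta_x}_y$ indexed by the points $y\in\wt S$. Each plane $T\subset\partial B$ corresponds to a boundary line $\ell_T$ of $\wt S$. It carries a basis $(e_\mu^T)$ of $V$, which we fix once and for all and index from the side of $B$. Let $\zeta_\mu^T$ be the coordinates in this basis.

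We call $\zeta_p^T,\zeta_{p'}^T,\zeta_o^T$ the \emph{vertex coordinates} at $T$. The first depends only on $\zeta_1$, and up to a positive factor it is the same for all planes of $B$. The other two depend only on $\zeta_0$, and we call them \emph{bottom functionals} of $B$. Viewed from the other side of $T$, the indices $p,m$ are exchanged with $p',m'$, while $o$ is unchanged. We write $m(B)$ for the index which is called $m$ from the side of $B$.

If the vertex coordinates of $\zeta$ at $T$ are positive and $\mu$ is not a vertex, let
$$
N_\mu^T(\zeta):=\frac{\abs{\zeta_\mu^T}}{(\zeta_p^T)^x\,(\zeta_{p'}^T)^{x'}\,(\zeta_o^T)^{x''}}.
$$
This quantity is unchanged if each $e^T_\mu$ is multiplied by a positive factor whose logarithm is affine in $\mu$. Hence it is $\Gamma$-equivariant, and it can be computed after rescaling the basis to be orthonormal at any point of $\ell_T$.

\begin{definition}
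For $T\subset\partial B$, consider the vectors with positive vertex coordinates at $T$. Among them:
\begin{enumerate}
\item $\In(T,B)$ consists of those with $N^T_{m(B)}\leq1$ and all other $N^T_\mu\leq3$.
\item $\Out(T,B)$ consists of those with $N^T_{m(B)}\leq2$ and all other $N^T_\mu\leq1/2$.
\end{enumerate}
\end{definition}

These sets are convex cones, because weighted geometric means are concave.

\begin{observation}\label{obs:slack}
Suppose that $T$ separates the adjacent blocks $B$ and $B'$. Then $\Out(T,B)\subset\In(T,B')$. Moreover, if $\zeta\in\Out(T,B)$, $\zeta'\in\overline{\Out(T,B)}$, and the vertex coordinates of $\zeta'$ at $T$ are at most those of $\zeta$, then $\zeta-\frac1{10}\zeta'\in\In(T,B')$.
\end{observation}

\begin{proof}
The subtraction multiplies the bounds $2$ and $1/2$ by at most $11/9$.
\end{proof}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:transmission}
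If $\tau$ is small enough, then the following hold for any two distinct planes $T,T'$ of a block $B$.
\begin{enumerate}
\item If $\zeta\in\In(T,B)$, then $\zeta\in\Out(T',B)$. Moreover, $N^{T'}_\mu(\zeta)\leq1/4$ for $\mu\neq m(B)$.
\item Let $B_T$ and $B_{T'}$ be the other blocks adjacent to $T$ and $T'$, and let $d$ be the distance from $\ell_T$ to $\ell_{T'}$. If $\zeta\in\Out(T,B_T)$ and $\eta\in\Out(T',B_{T'})$, then
$$
\frac{\zeta_o^{T'}}{\eta_o^{T'}}\geq\frac{e^d}{3600}\cdot\frac{\zeta_o^T}{\eta_o^T}\qquad\text{and}\qquad\frac{e^d}{3600}\geq64^4.
$$
\end{enumerate}
\end{proposition}

Let $C_0:=12\abs{\Lambda}$. A non-zero vector $\zeta_0$ of level zero is \emph{centered} at $y\in\wt S$ if $\ip{\zeta_0,n}_y\geq\abs{\zeta_0}_y/C_0$ for every unit null vector $n\in W_y$.

\begin{lemma}\label{lem:centered}
Suppose that $\zeta\in\In(T,B)$. Let $y\in\ell_T$ be the unique point where $\zeta_{p'}^Te_{p'}^T$ and $\zeta_o^Te_o^T$ have the same norm. Then $\zeta_0$ is centered at $y$. Moreover, for $0<x<1$ and every unit null vector $n\in W_y$,
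$$
\abs{\zeta_x}_y\leq C_0\abs{\zeta_1}_y^x\ip{\zeta_0,n}_y^{1-x}.
$$
\end{lemma}

\begin{proof}
The ratio of the two norms varies along $\ell_T$ as $e^{\pm2s}$, so $y$ exists and is unique. Scale $\zeta$ so that both norms equal one. The $W$-component of $\zeta_0$ is then $(\sqrt2,u)$ with $\abs{u}\leq1$. So $\ip{\zeta_0,n}_y\geq1-1/\sqrt2>1/4$. Also $\abs{\zeta_x}_y\leq3\abs{\Lambda}\abs{\zeta_1}_y^x$ for all $0\leq x<1$. Both claims follow.
\end{proof}

The next lemma is an instance of the usual invariant cone argument for dominated splittings (compare~\cite{BPS}). What matters is that the constants do not depend on $\tau$. Let $Q$ be the 1-form on $\wt S$ which is zero in the thick part and is the lift of $-\chi_m(c_T)\,ds/L_T$ in each collar. Along a unit speed geodesic $\gamma$ in $\wt S$, let $n^\pm:=(1,\mp\gamma')/\sqrt2$.

\begin{lemma}\label{lem:ode}
Suppose that $\tau$ is small enough, $\gamma:[0,t_1]\to\wt S$ is a unit speed geodesic, and $\zeta\in V$. Let $\lambda(t):=\ip{\zeta_0,n^+}_{\gamma(t)}$ and assume that $\lambda(0)\geq\abs{\zeta_0}_{\gamma(0)}/(2C_0)>0$. Then:
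\begin{enumerate}
\item $\lambda(t)>0$ and $\abs{\zeta_0/\lambda(t)-n^+}_{\gamma(t)}\leq2C_0e^{-\delta t}+o(1)$.
\item $(\log\lambda)'=Q(\gamma')+1$ in the collars, and $(\log\lambda)'\geq1/2$ in the thick part.
\item If $\zeta_1\neq0$ and $0<x<1$, then $\rho_x:=\abs{\zeta_x}\abs{\zeta_1}^{-x}\lambda^{x-1}$ is non-increasing along $\gamma$. Crossing a collar of width $R$ orthogonally multiplies $\rho_x$ by at most $e^{-(1-x)R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $\gamma$, use the orthonormal frame of $\Vc_0$ consisting of $n^+$, the normal to $\gamma$, $n^-$, and the trivial lines. By Proposition~\ref{prop:connection} and Equation~\eqref{eqn:theta}, the coordinates of a parallel section satisfy
$$
\zeta_0'=\Big(Q(\gamma')+{\rm diag}\big(1,0,-1,(-\theta_\mu s')_\mu\big)+\mathcal{E}\Big)\zeta_0.
$$
In the collars $\mathcal{E}=0$ and $\abs{s'}\leq1$. In the thick part $\norm{\mathcal{E}}\leq\epsilon$ for some $\epsilon=o(1)$, and the terms $\theta_\mu s'$ are absent. Since $\abs{\theta_\mu}\leq1-\delta$, the function $u:=\abs{\zeta_0/\lambda-n^+}$ satisfies
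$$
u'\leq-\delta u+\epsilon(1+u)^2
$$
almost everywhere, as long as $\lambda>0$. As $u(0)\leq2C_0$, for small $\epsilon$ we have $u\leq2C_0$ throughout. Parts (1) and (2) follow.

In a collar, Equation~\eqref{eqn:theta} gives
$$
(\log\abs{\zeta_x})'\leq x(\log\abs{\zeta_1})'+(1-x)Q(\gamma')+(1-x)\abs{s'}.
$$
So $(\log\rho_x)'\leq-(1-x)(1-\abs{s'})$ there. In the thick part, $(\log\rho_x)'\leq o(1)-(1-x)/2$. There are only finitely many levels, so part (3) follows.
\end{proof}

Suppose that $\gamma$ satisfies the hypothesis of the lemma, starts outside the collar of a line $\ell_{T'}$, and ends orthogonally on $\ell_{T'}$. Its length is then at least the width of that collar. So, in the basis of $T'$ which is orthonormal at the endpoint,
\begin{equation}\label{eqn:foot}
\frac{\zeta_0}{\lambda(t_1)}=\frac12\left(e_{p'}^{T'}+e_o^{T'}\right)\pm\frac1{\sqrt2}\,e_m^{T'}+o(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:transmission}]
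(1): Let $y\in\ell_T$ be the point in Lemma~\ref{lem:centered}, and apply Lemma~\ref{lem:ode} to the perpendicular from $y$ to $\ell_{T'}$. The coordinate $\zeta_p^{T'}$ is a positive multiple of $\zeta_p^T$. By Equation~\eqref{eqn:foot} the other two vertex coordinates are positive, $N_m^{T'}=\sqrt2+o(1)$, and $N_\mu^{T'}=o(1)$ for the remaining $\mu\in\Lambda_0$. If $0<x<1$, then $\rho_x\leq C_0$ at $y$, and so $\rho_x=o(1)$ at the endpoint. Hence $N_\mu^{T'}=o(1)$ for $\mu\in\Lambda_x$ as well.

(2): Normalize the two bases at the feet of the common perpendicular $\gamma$ from $\ell_T$ to $\ell_{T'}$. The vector $e_o^T$ has norm one and $\lambda(0)=1/2$. By Lemma~\ref{lem:ode} part (2) and Equation~\eqref{eqn:foot}, its $o$-coordinate at $T'$ is at least $\frac16\exp(\int_\gamma Q+d/2)$. By Observation~\ref{obs:slack} and part (1), the vector $\zeta-\frac1{10}\zeta_o^Te_o^T$ has positive $o$-coordinate at $T'$. Therefore
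$$
\zeta_o^{T'}\geq\frac1{60}\exp\left(\int_\gamma Q+\frac d2\right)\zeta_o^T,\qquad\text{and similarly}\qquad\eta_o^T\geq\frac1{60}\exp\left(-\int_\gamma Q+\frac d2\right)\eta_o^{T'}.
$$
Multiplying these gives the first inequality. The second holds for small $\tau$, because $d$ is at least the width of a collar.
\end{proof}

We need one more estimate. Let $\norm{f}_y$ denote the norm dual to $\abs{\cdot}_y$.

\begin{lemma}\label{lem:join}
If $\tau$ is small enough, then there exists $c>0$ such that the following hold in every block $B$.
\begin{enumerate}
\item If $\zeta_0$ is centered at $y$, then $f(\zeta_0)\geq c\norm{f}_y\abs{\zeta_0}_y$ for every bottom functional $f$ of $B$.
\item If $\zeta_0$ and $\eta_0$ are centered at $y_0$ and $y_1$ respectively, then there exists $y\in\wt S$ such that $f(\zeta_0+\eta_0)\geq c\norm{f}_y\abs{\zeta_0+\eta_0}_y$ for every bottom functional $f$ of $B$.
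\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $f$ be a bottom functional at the plane $T'$. It suffices to show that $f$ is positive on the ball of radius $\abs{\zeta_0}_y/(3C_0)$ about $\zeta_0$. Every $\zeta_0'$ in this ball satisfies $\ip{\zeta_0',n}_y\geq\abs{\zeta_0'}_y/(2C_0)$ for all unit null vectors $n$. If $y$ is outside the collar of $\ell_{T'}$, then $f(\zeta_0')>0$ by Equation~\eqref{eqn:foot}. Otherwise, note that the $W$-component of $\zeta'_0$ is future timelike at $y$. In the collar, $\nabla$ preserves the summands of $\Vc_0$ and differs from $\nabla^0$ on $W$ by a scalar form. So this component is still future timelike on $\ell_{T'}$, and again $f(\zeta'_0)>0$.

(2): Fix $t_0$ with $2C_0e^{-\delta t_0}\leq1/200$. If the two vectors have the same norm at some point of $[y_0,y_1]$, let $y$ be such a point. Otherwise one of them is longer along the whole segment, and we let $y$ be the endpoint at which that vector is centered.

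Suppose that $y$ is within distance $t_0$ of $y_0$ and $\abs{\zeta_0}_y\geq\abs{\eta_0}_y$. The norms at $y$ and $y_0$ are uniformly equivalent and $f(\eta_0)\geq0$, so the claim follows from part (1) applied to $\zeta_0$. The symmetric case is the same.

In the remaining case, $y$ is at distance at least $t_0$ from both endpoints and we can scale so that $\abs{\zeta_0}_y=\abs{\eta_0}_y=1$. By Lemma~\ref{lem:ode} part (1), for small $\tau$ the vectors $\zeta_0$ and $\eta_0$ are within $1/50$ of $n^+$ and $n^-$. So their sum is within $1/25$ of $(\sqrt2,0)\in W_y$. It is therefore centered at $y$, and part (1) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Section~\ref{sec:obstructions} and Proposition~\ref{prop:cover}, it remains to show that the torsion-free group $\Gamma$ is naive convex co-compact. Fix $\tau$ small enough for the results of Section~\ref{sec:estimates}. Constants may now depend on $\tau$.

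We apply Proposition~\ref{prop:criterion}, where $\Fc$ is the set of all vertex coordinates at all planes. Proposition~\ref{prop:transmission} part (1) and Observation~\ref{obs:slack} give the following by induction along the tree.

\begin{observation}\label{obs:propagate}
Suppose that $\zeta\in\In(T,B)$ and $T'\neq T$ is a plane on the same side of $T$ as $B$. Let $B'$ be the block adjacent to $T'$ which lies between $T$ and $T'$. Then $\zeta\in\Out(T',B')$, and $N_\mu^{T'}(\zeta)\leq1/4$ for $\mu\neq m(B')$.
\end{observation}

For a plane $T$, let $\Delta_T$ be the set of linear combinations of $e_p^T,e_{p'}^T,e_o^T$ with positive coefficients. Each vector in $\Delta_T$ has a neighborhood contained in $\In(T,B)$ for both adjacent blocks $B$. So $\Delta_T$ lies in the interior of $\Kc$. Fix a vector $\pi$ in some $\Delta_T$.

The homomorphisms $\chi_p-\chi_o$ and $\chi_{p'}-\chi_o$ are linearly independent, so the stabilizer of $T$ acts properly and co-compactly on $\Pb(\Delta_T)$. There are finitely many orbits of planes. Hence there exists $C_1$ such that every vector $\zeta\in\bigcup_T\Delta_T$ satisfies $\zeta\asymp_{C_1}sg\pi$ for some $g\in\Gamma$ and $s>0$.

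For a block $B$, let
$$
\Sc_B:=\bigcap_{T\subset\partial B}\Out(T,B).
$$
This cone contains $\Delta_T$ for every $T\subset\partial B$.

\begin{lemma}\label{lem:compare}
Suppose that $\zeta,\eta\in\Sc_B$ and that $C^{-1}\leq f(\zeta)/f(\eta)\leq C$ for every vertex coordinate $f$ at a plane of $B$. Then $\zeta\asymp_{10C}\eta$.
\end{lemma}

\begin{proof}
For every plane $T$ of $B$, Observation~\ref{obs:slack} shows that $\zeta-\eta/(10C)$ lies in $\In(T,B')$, where $B'$ is the other block adjacent to $T$. So this vector lies in $\Kc$ by Observation~\ref{obs:propagate}. The same holds with $\zeta$ and $\eta$ exchanged.
\end{proof}

We use the following notation in the next two lemmas. Suppose that $\zeta\in\Delta_{T_0}$ and $\eta\in\Delta_{T_k}$, where $T_0,\dots,T_k$ are the consecutive planes along a geodesic in the tree. Let $B_0,\dots,B_{k+1}$ be the blocks along this geodesic, so that $T_j$ lies between $B_j$ and $B_{j+1}$. By Observation~\ref{obs:propagate},
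$$
\zeta\in\Out(T_j,B_j)\qquad\text{and}\qquad\eta\in\Out(T_j,B_{j+1})\qquad\text{for }0\leq j\leq k,
$$
in both cases with $1/4$ in place of $1/2$. Let $r_j:=\zeta_o^{T_j}/\eta_o^{T_j}$. Proposition~\ref{prop:transmission} part (2) implies that
\begin{equation}\label{eqn:ratios}
r_{j+1}\geq64^4\,r_j.
\end{equation}

\begin{lemma}
Condition (1) in Proposition~\ref{prop:criterion} holds.
\end{lemma}

\begin{proof}
It suffices to show that, for $\zeta$ and $\eta$ as above, $\zeta+\eta$ is uniformly comparable to a vector in some $\Delta_T$. By Equation~\eqref{eqn:ratios}, after multiplying $\zeta$ by $64^2$ if necessary, we may assume that no $r_j$ lies in $(1/64,64)$.

We claim that if $r_j\geq64$, then $\zeta+\eta\in\Out(T_j,B_j)$. By concavity, the only index to check is $\mu=m(B_{j+1})$. The denominator of $N^{T_j}_\mu$ is the square root of the product of two vertex coordinates, one of which is the $o$-coordinate. Hence
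$$
N_\mu^{T_j}(\zeta+\eta)\leq N_\mu^{T_j}(\zeta)+\frac{N_\mu^{T_j}(\eta)}{\sqrt{r_j}}\leq\frac14+\frac28=\frac12.
$$
This proves the claim. In the same way, if $r_j\leq1/64$, then $\zeta+\eta\in\Out(T_j,B_{j+1})$.

Let $i$ be the first index with $r_i\geq64$, or let $i=k+1$ if there is none. Set $B:=B_i$. Then $\zeta+\eta\in\Out(T_j,B)$ for each of the one or two planes $T_j$ which bound $B$. Also, each of $\zeta$ and $\eta$ lies in $\In(T_j,B)$ for one of these planes. So both lie in $\Out(T,B)$ for every other plane $T$ of $B$. Thus $\zeta+\eta\in\Sc_B$.

We now decompose vectors by level with respect to $B$. By Lemma~\ref{lem:centered}, each of $\zeta_0$ and $\eta_0$ is centered at some point. Let $y$ be the point provided by Lemma~\ref{lem:join} part (2). Since the base surfaces are compact, there are a plane $T$ of $B$ and a point $y'\in\ell_T$ at uniformly bounded distance from $y$. Normalize the basis of $T$ at $y'$ and let
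$$
\vartheta:=(\zeta_1+\eta_1)+\abs{\zeta_0+\eta_0}_y\left(e_{p'}^T+e_o^T\right)\in\Delta_T.
$$
The vector $e_{p'}^T+e_o^T$ is centered at $y'$. So by Lemma~\ref{lem:join}, for every bottom functional $f$ of $B$, both $f(\vartheta)$ and $f(\zeta+\eta)$ are uniformly comparable to $\norm{f}_y\abs{\zeta_0+\eta_0}_y$. The remaining vertex coordinates at planes of $B$ agree on $\vartheta$ and $\zeta+\eta$. Lemma~\ref{lem:compare} finishes the proof.
\end{proof}

\begin{lemma}
Condition (2) in Proposition~\ref{prop:criterion} holds.
\end{lemma}

\begin{proof}
Fix $C'$ and suppose that $\zeta=\pi\in\Delta_{T_0}$ and $\eta=sg\pi\in\Delta_{T_k}$ satisfy $\zeta\asymp_{C'}\eta$. In this proof, ``bounded'' means bounded in terms of $C'$. Each $r_j$ lies in $[1/C',C']$, so $k$ is bounded by Equation~\eqref{eqn:ratios}. We claim that, given $T_j$, there are only finitely many possibilities for $T_{j+1}$.

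There are at most two possibilities for $B_{j+1}$. In this block, let $\ell$ and $\ell'$ be the lines of $T_j$ and $T_{j+1}$. Their distance is bounded by Proposition~\ref{prop:transmission} part (2). Let $y\in\ell$ and $y'\in\ell'$ be the points given by Lemma~\ref{lem:centered} for $\zeta$ and $\eta$ respectively. Let $y''$ be the projection of $y'$ to $\ell$.

Consider the ratio of the norms of the $p'$-component and the $o$-component of $\eta$ at $T_j$. It varies along $\ell$ as $e^{\pm2s}$. It is close to one at $y''$ by Equation~\eqref{eqn:foot}, and it is within a factor $(C')^2$ of one at $y$. So $y''$ is at bounded distance from $y$. Distinct boundary lines are uniformly separated, so the projection of $\ell'$ to $\ell$ has bounded diameter. Hence $\ell'$ meets a ball of bounded radius about $y$. The point $y$ does not depend on $T_{j+1}$, and the family of boundary lines is locally finite. This proves the claim.

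So there are finitely many possibilities for $T_k=gT_0$. For each of them, the vertex coordinates of $\eta$ at $T_k$ are within a factor $C'$ of those of $\pi$. Thus $[\eta]$ lies in a compact subset of $\Pb(\Delta_{T_k})$. The stabilizer of $T_k$ acts properly on this triangle, so there are finitely many possibilities for $g$.
\end{proof}

Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:criterion}.

\section{The case of right-angled Artin groups}\label{sec:raag}

Here we prove Theorem~\ref{thm:raag}. The representation is modeled on the Tits--Vinberg representations of right-angled Coxeter groups, which were used in~\cite{DFWZ} to construct Anosov representations. The difference is that our generators expand in only one direction: their negative powers stay bounded.

\subsection{The representation}

For a vertex $a$ of $L$, let $N(a)$ be the set of vertices which are distinct from $a$ and not adjacent to $a$. Let $K:=8\cdot10^{4(n+1)}$. Let $V=\Rb^{2n+1}$, with one coordinate $t$ and two coordinates $x_a,y_a$ for each vertex $a$. Define linear functionals
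$$
o_a:=x_a-2y_a,\qquad u_a:=K\Big(t+\sum_{c\in N(a)}o_c\Big),\qquad P_a:=x_a+u_a,\qquad Q_a:=y_a+u_a.
$$
Note that $o_a=P_a-2Q_a+u_a$. We write $\abs{\zeta}_a:=\max\{\abs{x_a},\abs{y_a}\}$.

The generator $a$ acts by fixing all coordinates other than $x_a,y_a$ and replacing $(P_a,Q_a)$ with $(100P_a,10Q_a)$. A generator adjacent to $a$ does not change $x_a$, $y_a$, or $u_a$. So adjacent generators commute and we obtain a linear action of $A_L$.

Let $\pi$ be the vector with $t=1$ and all other coordinates zero. We will apply Proposition~\ref{prop:criterion} with
$$
\phi:=t+\sum_ao_a\qquad\text{and}\qquad\Fc:=\{\phi\circ g:g\in A_L\}.
$$

\begin{definition}
Suppose that $u_a(\zeta)>0$. We say that the vertex $a$ is
\begin{enumerate}
\item \emph{open} for $\zeta$ if $\abs{\zeta}_a\leq u_a/100$,
\item \emph{$\theta$-positive} for $\zeta$ if $o_a\geq\theta\max\{u_a,\abs{\zeta}_a\}$, and
\item \emph{settled} for $\zeta$ if $u_a/100\leq P_a\leq3u_a$, $\abs{Q_a}\leq2u_a$, and $a$ is $\frac12$-positive for $a^k\zeta$ whenever $k\neq0$.
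\end{enumerate}
\end{definition}

\begin{observation}\label{obs:line}\
\begin{enumerate}
\item If $a$ is open for $\zeta$ and $k\neq0$, then $a$ is $\frac34$-positive for $a^k\zeta$ and $o_a(a^k\zeta)\geq\frac34\max\{1,100^k\}u_a$. In particular, $a$ is settled for $\zeta$.
\item If $a$ is settled for $\zeta$, then there is a neighborhood of $(P_a,Q_a,u_a)(\zeta)$ in $\Rb^3$ such that: if $(P_a,Q_a,u_a)(\zeta')$ lies in it and $k\neq0$, then $a$ is $\frac14$-positive for $a^k\zeta'$.
\end{enumerate}
\end{observation}

\begin{proof}
Scale so that $u_a=1$ and let $s=10^k$. Then
$$
o_a(a^k\zeta)=P_as^2-2Q_as+1\qquad\text{and}\qquad\abs{a^k\zeta}_a=\max\left\{\abs{P_as^2-1},\abs{Q_as-1}\right\}.
$$
In (1) we have $P_a,Q_a\in[0.99,1.01]$. If $s\leq1/10$, the first quantity is at least $0.79$ and the second is at most $1$. If $s\geq10$, the first is at least $0.78s^2$ and the second is at most $1.01s^2$.

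In (2) the hypothesis gives $o_a(a^k\zeta)\geq\max\{1,s^2\}/400$. A perturbation of size $\epsilon$ changes both quantities by $O(\epsilon\max\{1,s^2\})$, and the claim follows.
\end{proof}

\subsection{Reduced words}

A \emph{syllable} is an element $a^k$ with $k\neq0$, and $a$ is its \emph{label}. We list the syllables $\sigma_1,\dots,\sigma_l$ of a word in the order in which they are applied. The word is \emph{reduced} if between any two syllables with the same label $a$ there is one with label in $N(a)$. Every element of $A_L$ is represented by a reduced word.

The syllables of a reduced word carry the partial order generated by the relations $\sigma_i\prec\sigma_j$, where $i<j$ and the two labels are distinct and non-adjacent. Syllables with the same label are comparable, so an antichain has at most $n$ elements.

When a word is applied to a vector, let $U(\sigma)$ be the value of $u_a$ at the moment when the syllable $\sigma=a^k$ is applied. This value does not change if consecutive commuting syllables are exchanged. For $\epsilon\geq0$, let
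$$
\Gc_\epsilon:=\left\{\zeta\in V: t\geq-\epsilon\text{ and }\abs{\zeta}_c\leq4o_c+\epsilon\text{ for all }c\right\}.
$$

\begin{lemma}\label{lem:pingpong}
Suppose that a reduced word is applied to $\zeta\in\Gc_\epsilon$. Assume that for every minimal syllable $a^k$, we have $u_a(\zeta)\geq Kn\epsilon$ and $a$ is $\frac14$-positive for $a^k\zeta$. Then:
\begin{enumerate}
\item Each intermediate vector lies in $\Gc_\epsilon$. Immediately after a syllable is applied, its label is $\frac14$-positive and $\phi>0$.
\item Immediately before a non-minimal syllable is applied, its label is open.
\item If $\sigma\prec\sigma'$, then $U(\sigma')\geq\frac K8U(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Gc_\epsilon$ we have
\begin{equation}\label{eqn:u}
u_a\geq K(o_c-n\epsilon)\qquad\text{whenever }c\in N(a).
\end{equation}
We induct along the word, and prove at the same time that $U\geq Kn\epsilon$ for every syllable. Let $\sigma'$ be the next syllable and let $c$ be its label.

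If $\sigma'$ is minimal, then $x_c,y_c,u_c$ still have their initial values and the hypothesis applies.

Otherwise, let $a\in N(c)$ be a label which has already occurred and let $\sigma$ be its last occurrence so far. Then currently $o_a\geq U(\sigma)/4$, and $n\epsilon\leq U(\sigma)/K$. So Equation~\eqref{eqn:u} gives $U(\sigma')\geq KU(\sigma)/8$. With the inductive hypothesis, this proves (3). Now take $\sigma$ to be the last syllable so far with label in $N(c)$. As the word is reduced, $x_c$ and $y_c$ have not changed since $\sigma$ was applied. At that moment Equation~\eqref{eqn:u} gave $o_c\leq2U(\sigma)/K$. Hence $\abs{x_c},\abs{y_c}\leq9U(\sigma)/K\leq U(\sigma')/100$, which proves (2).

In either case $c$ is $\frac14$-positive after $\sigma'$ is applied. So the new vector lies in $\Gc_\epsilon$, and $\phi\geq U(\sigma')/4-n\epsilon>0$.
\end{proof}

Every vertex is open for all vectors near $\pi$. So Lemma~\ref{lem:pingpong} shows that $\pi$ is interior to $\Kc$ and that its orbit lies in the convex cone $\Gc_0$.

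Appending a syllable to a reduced word for $g$, we also see that $a$ is open for $g\pi$ unless $a$ labels a maximal syllable of the word. In that case $g\pi=a^k\zeta$, where $a$ is open for $\zeta$. It follows that
\begin{equation}\label{eqn:PQ}
P_a>0,\qquad u_a>0,\qquad\text{and}\qquad0<Q_a\leq1.02\sqrt{P_au_a}
\end{equation}
on the orbit of $\pi$. By concavity, these inequalities hold for all positive combinations of orbit vectors.

\begin{lemma}
Condition (2) in Proposition~\ref{prop:criterion} holds.
\end{lemma}

\begin{proof}
If $\pi\asymp_{C'}sg\pi$, then $\phi(g\pi)\phi(g^{-1}\pi)\leq(C')^2$, and both factors are at least one. By Observation~\ref{obs:line} part (1), $\phi$ increases at each step when a reduced word is applied to $\pi$. So $\phi(g\pi)\geq\frac34\max\{1,100^k\}U(\sigma)$ for every syllable $\sigma=a^k$ of $g$. Applied to $g$ and $g^{-1}$, this bounds the exponents. By Lemma~\ref{lem:pingpong} part (3) it also bounds the lengths of chains, and hence the number of syllables.
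\end{proof}

\subsection{Sums of two orbit vectors}

\begin{lemma}\label{lem:settle}
Suppose that $g_1,g_2\in A_L$ and $s_1,s_2>0$. Then there exist $\rho\in[1,K^2]$ and $g\in A_L$ such that every vertex is settled for $g(s_1g_1\pi+\rho s_2g_2\pi)$.
\end{lemma}

\begin{proof}
We may assume that $g_1=1$. Apply a reduced word for $g_2^{-1}$ to the vectors $s_1\pi$ and $s_2g_2\pi$, and let $U^1(\sigma)$ and $U^2(\sigma)$ be the resulting values. Lemma~\ref{lem:pingpong} applies to $s_1\pi$ and this word, and also to $s_2\pi$ and the inverse word. So $r:=U^1/U^2$ satisfies
$$
r(\sigma')\geq(K/8)^2\,r(\sigma)\qquad\text{whenever }\sigma\prec\sigma'.
$$
Hence at most $n$ values of $r$ lie in $[1,10^{8(n+1)})$. After multiplying $s_2$ by a suitable $\rho\in[1,K^2]$, no value of $r$ lies in $(10^{-4},10^4)$.

The set $I$ of syllables with $r\leq10^{-4}$ is downward closed, so we may reorder the word to begin with $I$. Let $\zeta^1$ and $\zeta^2$ be the images of our two vectors after applying $I$, and let $\zeta=\zeta^1+\zeta^2$.

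Fix a vertex $a$. It is open for $\zeta^1$ unless it labels a maximal element of $I$. It is open for $\zeta^2$ unless it labels a minimal element of the complement of $I$. These exceptions cannot both occur, because the word is reduced. If $a$ is open for both vectors, then it is open for $\zeta$, and hence settled.

Otherwise we may assume by symmetry that $a$ labels a maximal element of $I$. Scale so that $u_a(\zeta^2)=1$. Then $u_a(\zeta^1)\leq10^{-4}$. Writing $q_k:=P_a(a^k\zeta^1)$, Equation~\eqref{eqn:PQ} gives
$$
o_a(a^k\zeta^1)\geq0.98\,q_k-0.02\qquad\text{and}\qquad\abs{a^k\zeta^1}_a\leq q_k+0.01\qquad\text{for all }k\in\Zb.
$$
Combining this with Observation~\ref{obs:line} part (1) for $\zeta^2$, we see that $a$ is $\frac12$-positive for $a^k\zeta$ whenever $k\neq0$. Also $P_a(\zeta)\geq0.99$. So, by Equation~\eqref{eqn:PQ}, $a$ is settled for $\zeta$ unless $P_a(\zeta)>3u_a(\zeta)$.

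If $P_a(\zeta)>3u_a(\zeta)$, then $q_0\geq1$, and the same estimates show that $a$ is $\frac12$-positive for $\zeta$ as well. Choose $j<0$ with $u_a/100\leq P_a(a^j\zeta)\leq u_a$. Then $a$ is settled for $a^j\zeta$. Every vertex in $N(a)$ is open for $a^j\zeta$, by Lemma~\ref{lem:pingpong} with $\epsilon=0$. For a vertex $b$ adjacent to $a$, the values of $P_b,Q_b,u_b$ are unchanged. So we can repeat this move for each vertex which is still not settled, and after at most $n$ moves every vertex is settled.
\end{proof}

The next lemma is the only place where the hypothesis on $L$ is used.

\begin{lemma}
Condition (1) in Proposition~\ref{prop:criterion} holds.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:settle} there is a sequence of unit vectors $\zeta_j$, each a positive combination of two orbit vectors, such that every vertex is settled for $\zeta_j$ and the relation $g\zeta_j\asymp_js\pi$ fails for all $g\in A_L$ and $s>0$. To reach a contradiction, it suffices to find elements $h_j\in A_L$ such that a subsequence of $h_j\zeta_j$ converges to an interior point of $\Kc$.

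We may assume that $\zeta_j\to\zeta\in\Gc_0$. Then $\phi(\zeta)>0$. Let $D:=\{b:u_b(\zeta)=0\}$. Every vertex outside $D$ is settled for $\zeta$. If $b\in D$, then $\abs{\zeta}_b=0$ because $b$ is settled for each $\zeta_j$. Moreover, $t(\zeta)=0$ and $\abs{\zeta}_c=0$ for every $c\in N(b)$, because $\zeta\in\Gc_0$.

We claim that any two vertices of $D$ are adjacent. If $D$ is non-empty, then $t(\zeta)=0$, so $\abs{\zeta}_a>0$ for some $a$. Then $a\notin D$, so $\abs{\zeta}_c>0$ for some $c\in N(a)$. By the previous paragraph, every vertex of $D$ is adjacent to both $a$ and $c$. Two non-adjacent vertices of $D$ would therefore form an induced four-cycle with $a$ and $c$. This proves the claim.

For each $b\in D$ choose $k_{b,j}$ with $P_b(b^{k_{b,j}}\zeta_j)\in[1,100]$, and let $h_j:=\prod_{b\in D}b^{k_{b,j}}$. By Equation~\eqref{eqn:PQ}, a subsequence of $h_j\zeta_j$ converges to a vector $\eta$ which agrees with $\zeta$, except that $x_b(\eta)\in[1,100]$ for $b\in D$.

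It remains to show that $\phi(g\eta')>0$ for all $g\in A_L$ whenever $\eta'$ is within a sufficiently small distance $\epsilon$ of $\eta$. The implied constants below do not depend on $g$ or $\eta'$. Write $g=g''g'$, where $g'=\prod_{b\in D}b^{k_b}$ and $g''$ is given by a reduced word in which no minimal syllable has its label in $D$.

For $b\in D$ we have $P_b(\eta')\geq1/2$, while $Q_b(\eta')$ and $u_b(\eta')$ are $O(\epsilon)$. So, with $s=10^{k_b}$,
$$
x_b(g'\eta')=P_b(\eta')s^2+O(\epsilon)\qquad\text{and}\qquad y_b(g'\eta')=O\big(\epsilon(1+s^2)\big).
$$
The other coordinates of $g'\eta'$ are within $\epsilon$ of those of $\zeta$. Hence $g'\eta'\in\Gc_{O(\epsilon)}$ and
$$
\phi(g'\eta')\geq\phi(\zeta)-O(\epsilon),\qquad u_a(g'\eta')\geq u_a(\zeta)-O(\epsilon)\quad\text{for all }a.
$$
The first inequality handles the case where $g''$ is trivial.

Now let $a^k$ be a minimal syllable of $g''$, so that $u_a(\zeta)>0$. If $a$ is adjacent to every vertex of $D$, then the values of $P_a,Q_a,u_a$ at $g'\eta'$ are within $O(\epsilon)$ of their values at $\zeta$. Otherwise $\abs{\zeta}_a=0$, and so $a$ is open for $g'\eta'$ when $\epsilon$ is small. In both cases Observation~\ref{obs:line} shows that $a$ is $\frac14$-positive for $a^kg'\eta'$, once $\epsilon$ is small. So Lemma~\ref{lem:pingpong} applies to $g''$ and $g'\eta'$, and gives $\phi(g\eta')>0$.
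\end{proof}

Since $A_L$ is torsion-free, Theorem~\ref{thm:raag} follows from Proposition~\ref{prop:criterion}.

\end{document}
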